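\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mmM}{\mathcal{M}}
\newcommand{\mmU}{\mathcal{U}}
\newcommand{\mmW}{\mathcal{W}}
\newcommand{\mmL}{\mathcal{L}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Leak}{\mathrm{Leak}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{The complexity of identifiability in linear compartmental models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear compartmental model is a first-order reaction network in which some species are fed and some are measured. A criterion that tells from the graph whether the rate constants can be recovered from the measurements has been sought since the 1970s. We determine the complexity of this problem. Local identifiability is polynomial-time equivalent to the nonsingularity of a symbolic matrix (Edmonds' problem), already for closed, strongly connected models with one input and one output. Global identifiability of positive rate constants is complete for the universal theory of the reals, already for closed, strongly connected models in which at most two parameter vectors fit the data. Hence an efficient graphical criterion would imply circuit lower bounds in the first case, and $\mathrm{P}=\mathrm{NP}$ in the second. The proofs use linear elimination of species and the Matrix-Tree theorem.
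\end{abstract}

\maketitle

\section{Introduction}
This paper addresses the question of whether the identifiability of a linear compartmental model can be read from its graph. Such a model is a network of first-order reactions with mass action kinetics, in which an experimenter feeds some species and measures some species. It is \emph{locally identifiable} if the measurements determine generic rate constants up to finitely many choices, and \emph{globally identifiable} if they determine them uniquely. Identifiability was formalized by Bellman and \AA str\"om in 1970 \cite{BA}, and the models are standard in pharmacokinetics, physiology and ecology.

A small network shows where the difficulty lies. Six species react according to
$$S\xrightarrow{b_j}Q_j,\qquad Q_j\xrightarrow{\theta_{ij}}P_i,\qquad P_i\xrightarrow{c_i}R,\qquad i,j\in\{1,2\},$$
and each of them is also degraded. Let $\omega,\beta_j,\alpha_i,\gamma$ be the total rate constants with which $S,Q_j,P_i,R$ are consumed. Suppose that these are distinct and known, that $b_j,c_i$ are known, and that we want to find the $\theta_{ij}$ by feeding $S$ and measuring $R$. If $S$ is fed at unit rate and everything is diluted at rate $s$, the steady state concentrations satisfy
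\begin{align*}
(s+\omega)x_S&=1, & (s+\alpha_i)x_{P_i}&=\theta_{i1}x_{Q_1}+\theta_{i2}x_{Q_2},\\
(s+\beta_j)x_{Q_j}&=b_jx_S, & (s+\gamma)x_R&=c_1x_{P_1}+c_2x_{P_2}.
\end{align*}
As a function of $s$, $x_R$ is the transfer function from $S$ to $R$, and it carries all the information in the experiment. We eliminate the other five variables and put $X_{ij}=\theta_{ij}/(\beta_j-\alpha_i)$:
$$(s+\omega)(s+\gamma)\,x_R=\sum_{i,j}c_iX_{ij}b_j\Big(\frac1{s+\alpha_i}-\frac1{s+\beta_j}\Big).$$
Taking residues, we see that the experiment reveals exactly the vector
\begin{equation}\label{ex}
\begin{pmatrix} b_1&b_2&0&0\\0&0&b_1&b_2\\c_1&0&c_2&0\\0&c_1&0&c_2\end{pmatrix}
\begin{pmatrix}X_{11}\\X_{12}\\X_{21}\\X_{22}\end{pmatrix}.
\end{equation}
If the eight non-zero entries were independent, invertibility would be a question about perfect matchings, and the answer would be yes. But each rate constant occurs twice. The two terms of the determinant cancel, and the $\theta_{ij}$ cannot be recovered.

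Positivity raises a second issue. Suppose that an experiment reveals $\theta_1-\theta_2$ and $\theta_1\theta_2-g\theta_1$, where $g$ is a known function of the other rate constants. Then $(\theta_1,\theta_2)$ and $(g-\theta_2,g-\theta_1)$ fit the same data. Whether the second pair can ever be positive depends on whether $g$ takes a positive value.

Two questions suggest themselves. Which matrices can arise in the way \eqref{ex} does, given that every reaction has its own rate constant? And which functions $g$ can arise? We show that there is in effect no restriction on either. It follows that deciding local identifiability is equivalent to deciding whether a symbolic determinant is non-zero, even if the network is closed and strongly connected, and a single species is fed and measured (Theorem \ref{local}). It also follows that deciding global identifiability is complete for the universal theory of the reals, and in particular coNP-hard (Theorem \ref{global}).

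This answers the opening question in the following sense. For global identifiability, there is no efficiently checkable criterion unless $\mathrm{P}=\mathrm{NP}$. For local identifiability, such a criterion exists if and only if symbolic determinants can be tested in deterministic polynomial time. Even a complete list of efficiently checkable obstructions would imply circuit lower bounds (Corollary \ref{nocriterion}).

One of our tools is the elimination procedure of Feliu and Wiuf \cite{FW}, which extends work of Thomson and Gunawardena \cite{TG}. They solve the steady state equations linearly for a set of non-interacting species, and obtain the rank of the system and the positivity of its solution from rooted spanning trees. In a first-order network no two species interact, and the species of a closed network form what they call a cut. They apply elimination to simplify a given network, whereas we use it to reduce to one input and one output. One remaining species is made to carry the information of many experiments, and the spanning trees let us pass to closed networks.

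Graphical conditions for identifiability go back at least to Cobelli, Lepschy and Romanin Jacur \cite{CLR}. Sufficient conditions are given in \cite{MS,MSE}, and complete answers are known for bidirected trees with one input and one output \cite{BGMSS} and for directed cycles \cite{cycles}. The general question is posed in \cite{BGMSS}; see also the survey \cite{survey}. Baaijens and Draisma \cite{BD} reduce a version of it to the rank of a symbolic matrix, and local identifiability has a randomized polynomial-time test \cite{Sed}. We know of no earlier hardness result for generic identifiability of these models. The closest one, due to D\"orfler, van der Zander, Bl\"aser and Li\'skiewicz \cite{DZBL}, concerns linear causal models and identifiability from one given numerical data set. We also use the classical description of indistinguishable models by similarity transformations \cite{GW}, and auxiliary unknowns in the manner of Valiant \cite{Val}.

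We first fix notation, define the models and prove the upper bounds. Next we encode linear systems in arrays called grids, and turn grids into models. We then reduce to one input and one output by elimination, and treat positivity. The main theorems are collected in the last section.

\section{Notation}
The positive reals are denoted by $\R_+$, the vector of ones by $\one$, and the unit vectors by $e_v$. ``Almost all'' refers to Lebesgue measure. Graphs are directed, without loops or multiple edges. For a graph $G=(V,E)$, let $\R^G$ be the space of real $V\times V$ matrices $A$ such that $A_{vu}=0$ whenever $u\neq v$ and $u\to v$ is not an edge. Let $\R^G_+$ be the set of those with $A_{vu}>0$ for every edge $u\to v$. The diagonal is unrestricted in both cases.

\medskip
{\bf Spanning trees.} Let $G$ be strongly connected, and let $L\in\R^G_+$ satisfy $\one^TL=0$. Let $\sigma_v>0$ be the sum, over the spanning trees directed towards $v$, of the product of the entries of $L$ along the tree. By the Matrix-Tree theorem, deleting row and column $v$ from $-L$ leaves a matrix with determinant $\sigma_v$, and $L\sigma=0$. This is the elimination of variables in a cut in \cite[\S8]{FW}, and it gives the following lemma.

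\begin{lemma}\label{trees}
\begin{enumerate}[(i)]
\item $L$ has the positive kernel vector $\sigma$, and its left kernel is spanned by $\one^T$.
\item $\det(sI-L)$ has a simple zero at $s=0$, and $((sI-L)^{-1})_{vv}$ has a simple pole there, with residue $\sigma_v/\sum_u\sigma_u>0$.
\end{enumerate}
\end{lemma}

\medskip
{\bf Transfer matrices.} Fix non-empty sets $\In,\Out\subseteq V$. The \emph{transfer matrix} $H_A(s)$ is the submatrix of $(sI-A)^{-1}$ with rows $\Out$ and columns $\In$. We call $A$ \emph{minimal} if the vectors $A^je_i$ ($i\in\In$, $j\geq0$) span $\R^V$, and so do the vectors $e_o^TA^j$ ($o\in\Out$, $j\geq 0$). For one input and one output, this means that no factor of $\det(sI-A)$ cancels in $H_A$. We use two classical facts.
\begin{enumerate}
\item[(K)] If $A$ is minimal and $A'$ has the same size, then $H_{A'}=H_A$ if and only if $A'=TAT^{-1}$ for some $T$ with $Te_i=e_i$ for $i\in\In$ and $e_o^TT=e_o^T$ for $o\in\Out$. This $T$ is unique \cite{Kal}.
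\item[(L)] If $G$ is strongly connected, then almost every $A\in\R^G$ is minimal. This is a case of Lin's theorem \cite{Lin}, because the diagonal is free.
\end{enumerate}

\medskip
{\bf Decision problems.} Reductions are polynomial-time and many-one. A \emph{symbolic matrix} is a square matrix $M(t)$ whose entries are affine forms in $t=(t_1,\dots,t_m)$ with integer coefficients. \emph{Edmonds' problem} asks whether $\det M(t)$ is a non-zero polynomial \cite{Edm}. The class $\exists\R$ consists of the problems that reduce to the solvability over $\R$ of a Boolean combination of integer polynomial inequalities. It contains NP, and $\forall\R$ is the class of complements. We use three known results.
\begin{enumerate}
\item[(C1)] If the set of singular symbolic matrices is in NP, then $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ or the permanent has no arithmetic formulas of polynomial size \cite{KI}.
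\item[(C2)] It is $\forall\R$-hard to decide whether an integer polynomial, given as a sum of monomials with exponents in unary, is non-negative on $[0,1]^m$ \cite{OW,SS}.
\item[(C3)] Deciding whether the set defined by an existential formula over the reals, with integer coefficients, has non-empty interior is in $\exists\R$ \cite{Koi,BC}.
\end{enumerate}

\section{Linear compartmental models}

\begin{definition}
A \emph{linear compartmental model} $\mmM$ consists of a graph $G=(V,E)$, non-empty sets $\In,\Out\subseteq V$, and a set $\Leak\subseteq V$. It is \emph{closed} if $\Leak=\emptyset$, and \emph{strongly connected} if $G$ is.
\end{definition}

Each edge $u\to v$ has a rate constant $k_{vu}>0$, and each $u\in\Leak$ has a degradation constant $k_{0u}>0$. Absent constants are zero. The concentrations follow $\dot x=A(k)x$ plus a feed into the nodes of $\In$, where
$$A(k)_{vu}=k_{vu}\quad(v\neq u),\qquad A(k)_{uu}=-k_{0u}-\sum_{v\in V\setminus\{u\}}k_{vu}.$$
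The concentrations in $\Out$ are measured, so the experiment reveals $H_{A(k)}$.

\begin{definition}
The \emph{fibre} of a positive vector $k$ is the set of positive vectors $k'$ with $H_{A(k')}=H_{A(k)}$. The model is \emph{locally identifiable} if the fibre of almost every $k$ is finite, and \emph{globally identifiable} if the fibre of almost every $k$ is $\{k\}$.
\end{definition}

\emph{Remark. } Many authors use the coefficients of the input-output equations in place of $H_A$. These are the coefficients of $\det(sI-A)$ and of the relevant cofactors. By (K) and (L), the two conventions agree for strongly connected models.

For a direction $\delta A\in\R^G$, we write $\delta$ for the derivative at $A$ in that direction. The direction is \emph{silent} at $A$ if $\delta H_A=0$.

\begin{lemma}\label{upper}
\begin{enumerate}[(i)]
\item $\mmM$ is locally identifiable if and only if, for some and then for almost all $k$, no direction $A(\delta k)$ with $\delta k\neq0$ is silent at $A(k)$.
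\item Deciding local identifiability reduces to Edmonds' problem.
\item Deciding global identifiability is in $\forall\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=|V|$, and let $\Phi(k)$ be the list of the entries $(A(k)^j)_{oi}$ with $o\in\Out$, $i\in\In$ and $j<2n$. These are the first coefficients of $H_{A(k)}$ at infinity. A difference of two transfer matrices, or a derivative of one, has a denominator of degree $2n$. Hence the fibres are those of the polynomial map $\Phi$, and the silent directions form the kernel of its Jacobian.

(i) If this kernel is non-zero everywhere, then almost all fibres are infinite by the constant rank theorem. Otherwise it is non-zero only on a proper algebraic subset $Z$. Since $\Phi$ is an immersion off $Z$, the set $\Phi^{-1}(\Phi(Z))$ has lower dimension. Every other fibre is discrete and semialgebraic, hence finite.

(ii) Consider the following linear equations in $\delta k$ and in matrices $Y_j,D_j$, $j<2n$:
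$$Y_0=A(\delta k),\quad Y_{j+1}=Y_jA(k),\quad D_0=0,\quad D_{j+1}=A(k)D_j+Y_j,\quad (D_j)_{oi}=0.$$
The first four say that $D_j=\delta(A^j)$, so the solutions correspond to the kernel of the Jacobian. The coefficients are affine in $k$. Pad the coefficient matrix with zero rows if necessary, and make it square by appending columns of new variables. The result is nonsingular if and only if the coefficient matrix has generically full column rank.

(iii) The set of positive $k$ whose fibre has a second point is defined by an existential formula of polynomial size, with the matrix powers as auxiliary variables. Being semialgebraic, it is a null set if and only if its interior is empty. Now apply (C3).
\end{proof}

\section{Linear systems and grids}
We bring linear systems into a form that a network can imitate. Put $t_0=1$.

\begin{definition}
An \emph{elementary system} in unknowns $x_j$, $j\in J$, is a finite list of equations of the types
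$$\text{(a)}\quad \sum_{j\in S}x_j=0\quad(S\subseteq J),\qquad\qquad \text{(b)}\quad x_j=t_lx_{j'}\quad(0\le l\le m).$$
\end{definition}

\begin{lemma}\label{elem} The following can be constructed in polynomial time.
\begin{enumerate}[(i)]
\item From a symbolic matrix $M(t)$, an elementary system whose solution space is isomorphic to $\ker M(t)$ for every $t$.
\item From a polynomial $f$ as in {\rm(C2)}, an elementary system whose solutions, for every $t\in\R^m_+$, are parameterized by one number $z$. Each unknown is $z$ times a rational function of $t$ without poles in $\R_+^m$, and three distinct unknowns equal $z$, $-z$ and $g(t)z$, where
$$g(t)=-f\Big(\frac{t_1}{1+t_1},\dots,\frac{t_m}{1+t_m}\Big).$$
\end{enumerate}
\end{lemma}
\begin{proof}
With one equation we can adjoin a new unknown equal to $x_j$, $t_lx_j$, $-x_j$ or $-(x_j+x_{j'})$, $j\neq j'$. The new unknown is determined by the old ones. By repeated doubling, integer multiples are obtained in polynomially many steps. For (i), adjoin the entries of $M(t)x$ in this way and set each of them to zero by an equation of type (a). For (ii), note that the equation $x'+t_lx'=t_lx_j$ can be put in elementary form in the same way, and that it defines $x'=t_lx_j/(1+t_l)$ when $t_l>0$. Starting from a single unknown $z$, we can therefore adjoin $-z$, then each term of $g(t)z$, and then the sum of these terms.
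\end{proof}

\begin{definition}
A \emph{grid} consists of:
\begin{enumerate}[(1)]
\item Finite non-empty sets $P$ of \emph{rows} and $Q$ of \emph{columns}.
\item Indexed families $\mmU$ of subsets of $P$ and $\mmW$ of subsets of $Q$, which include all singletons.
\item Some \emph{selected} pairs $(U,q)\in\mmU\times Q$ and $(p,W)\in P\times\mmW$.
\end{enumerate}
Its \emph{weights} are positive numbers $C_{Up}$ for $p\in U\in\mmU$ and $B_{qW}$ for $q\in W\in\mmW$. A \emph{solution} is a matrix $X\in\R^{P\times Q}$ such that
\begin{equation}\label{grid}
\sum_{p\in U}C_{Up}X_{pq}=0\quad\text{and}\quad\sum_{q\in W}X_{pq}B_{qW}=0
\end{equation}
for all selected pairs $(U,q)$ and $(p,W)$, respectively.
\end{definition}

Our \emph{main example} has two rows and two columns. Apart from singletons, it has the sets $U=P$ and $W=Q$, and the four pairs involving $U$ or $W$ are selected. Its equations have the matrix in \eqref{ex}. Equations like \eqref{grid}, with full supports, also occur in bipartite rigidity \cite{KNN}.

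The weights of a grid are independent, so none of them is a constant and no two are equal. Constants will be obtained by rescaling rows and columns, and repeated variables by selecting the same set several times.

\begin{proposition}\label{universal}
Let an elementary system be given, together with a possibly empty list of subsets $S_r\subseteq J$. One can construct in polynomial time a grid with $J\subseteq Q$ and a row $r$ for each $S_r$, and Laurent monomials $t_1,\dots,t_m$ in the weights, such that:
\begin{enumerate}[(i)]
\item Every $t\in\R_+^m$ is attained by some weights.
\item For all weights, there is a linear isomorphism $x\mapsto X$ from the solutions of the system at $t$ to the solutions of the grid. Its coefficients are Laurent polynomials in the weights.
\item $X_{rj}=-\lambda_{rj}x_j$ for $j\in S_r$, where $\lambda_{rj}>0$ depends only on the weights. All other entries of row $r$ are zero.
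\end{enumerate}
\end{proposition}
\begin{proof}
Write $t_l=\tau_l/\tau_0$ with $\tau_0,\dots,\tau_m>0$. Replace each equation $x_j=t_lx_{j'}$ by the two equations $y+\tau_lx_{j'}=0$ and $y+\tau_0x_j=0$, with a new unknown $y$. Let $J'$ index the new unknowns, and multiply the equations of type (a) by $\tau_0$. Every equation $e$ now has the form
\begin{equation}\label{banks}
\sum_{j\in S_e\cap J'}x_j+\tau_{l(e)}\sum_{j\in S_e\cap J}x_j=0,\qquad S_e\subseteq J\cup J'.
\end{equation}

The rows are a base row $\bar p$, the equations $e$, and the given rows $r$. Thus every row $p\neq\bar p$ comes with a set $S_p$. The columns are the elements of the disjoint sets
$$Q'=J'\cup\{l'\mid 0\le l\le m\},\qquad Q''=J\cup\{l''\mid 0\le l\le m\},$$
where $l',l''$ are new symbols. Besides singletons, $\mmU$ contains $U_p=\{\bar p,p\}$ for $p\neq\bar p$, and $\mmW$ contains $Q'$, $Q''$ and $W_l=\{l',l''\}$ for $0\le l\le m$. We select:
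\begin{enumerate}[(1)]
\item $(U_p,j)$, for $p\neq\bar p$ and $j\in S_p$;
\item $(e,Q')$, $(e,Q'')$ and $(e,W_{l(e)})$, for every equation $e$;
\item $(\{p\},q)$, for every position $(p,q)$ except the following: $(\bar p,j)$ with $j\in J\cup J'$; $(p,j)$ with $j\in S_p$; and $(e,l(e)')$, $(e,l(e)'')$.
\end{enumerate}
Put $\rho_{\bar p}=1$ and $\rho_p=C_{U_pp}/C_{U_p\bar p}$. Put $\eta_q=B_{qQ'}$ for $q\in Q'$ and $\eta_q=B_{qQ''}$ for $q\in Q''$. Define
$$Y_{pq}=\rho_p\eta_qX_{pq},\qquad x_j=Y_{\bar pj},\qquad \tau_l=\frac{B_{l''W_l}\,\eta_{l'}}{B_{l'W_l}\,\eta_{l''}}.$$
The $\tau_l$ take arbitrary positive values, which proves (i). The pairs in (3) set $Y$ to zero outside the listed positions, and the pairs in (1) say that $Y_{pj}=-x_j$ for $j\in S_p$. This gives (iii). With $l=l(e)$, the pairs in (2) then say that
$$Y_{el'}=\sum_{j\in S_e\cap J'}x_j,\qquad Y_{el''}=\sum_{j\in S_e\cap J}x_j,\qquad Y_{el'}+\tau_lY_{el''}=0.$$
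Thus $Y$ is determined by $x$, and the only remaining conditions are \eqref{banks}. This proves (ii).
\end{proof}

\section{The graph of a grid}
Given a grid, let $N$ be the disjoint union of $\mmU$ and $\mmW$. The \emph{graph of the grid} has node set $V=P\sqcup Q\sqcup N$ and the following edges:
\begin{enumerate}[(1)]
\item $p\to U$ for $p\in U$, and $W\to q$ for $q\in W$;
\item $q\to U$ if $(U,q)$ is not selected, and $W\to p$ if $(p,W)$ is not selected;
\item all edges between distinct nodes of $N$;
\item $q\to p$ for all $q\in Q$ and $p\in P$.
\end{enumerate}
The singletons make this graph strongly connected. We take
$$\In=P\cup N,\qquad\Out=Q\cup N,$$
and we regard the entries of a matrix on the edges (1) as the weights of the grid. A matrix $X\in\R^{P\times Q}$ is extended by zeros to a $V\times V$ matrix. Then $X^2=0$, and we put $A^X=(I+X)A(I-X)$. In blocks,
\begin{align}
A^X_{PN}&=A_{PN}+XA_{QN}, & A^X_{NQ}&=A_{NQ}-A_{NP}X,\nonumber\\
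A^X_{PP}&=A_{PP}+XA_{QP}, & A^X_{QQ}&=A_{QQ}-A_{QP}X,\label{blocks}\\
A^X_{PQ}&=A_{PQ}+XA_{QQ}-A_{PP}X-XA_{QP}X,\nonumber
\end{align}
and the other blocks are those of $A$.

\begin{lemma}\label{fibre}
Let $G$ be obtained from the graph of a grid by adding or deleting edges with both ends in $P\cup Q$, and let $A\in\R^G_+$.
\begin{enumerate}[(i)]
\item The map $X\mapsto A^X$ is a bijection from $\R^{P\times Q}$ to the set of $V\times V$ matrices with transfer matrix $H_A$.
\item The blocks $A^X_{PN}$ and $A^X_{NQ}$ vanish at the non-edges of $G$ if and only if $X$ is a solution of the grid.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The only edge from the node $\{q\}\in\mmW$ into $Q$ ends at $q$. Hence $Ae_{\{q\}}$ is a non-zero multiple of $e_q$ plus a vector supported on $\In$. Likewise, $e_{\{p\}}^TA$ is a non-zero multiple of $e_p^T$ plus a vector supported on $\Out$. So $A$ is minimal and (K) applies. The conditions on $T$ say that $T-I$ vanishes in the columns $\In$ and in the rows $\Out$, that is, $T=I+X$ with $X\in\R^{P\times Q}$.

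(ii) The columns of $A_{QN}$ indexed by $\mmU$ and the rows of $A_{NP}$ indexed by $\mmW$ are zero. So only entries $(p,W)$ and $(U,q)$ can change, and such an entry is a non-edge exactly when the pair is selected. By \eqref{blocks}, its new value is then, up to sign, the corresponding sum in \eqref{grid}.
\end{proof}

\begin{proposition}\label{many}
From a symbolic matrix $M(t)$ one can construct in polynomial time a strongly connected model with $\In\cup\Out=\Leak=V$. It is globally identifiable if $\det M\neq0$, and it is not locally identifiable if $\det M=0$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{elem}(i) and Proposition \ref{universal}, and let $G$ be the graph of the resulting grid, with $\Leak=V$. The matrices $A(k)$ form an open subset of $\R^G$. Here $A_{QP}=0$ and every position in $P\times Q$ is an edge. So by \eqref{blocks} and Lemma \ref{fibre}(ii), $A^X\in\R^G$ if and only if $X$ is a solution of the grid.

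If $\det M\neq0$, then $\det M(t)$ is a non-zero rational function of the weights, by Proposition \ref{universal}(i). Thus for almost all $k$ the only solution is $X=0$, and the fibre is $\{k\}$. If $\det M=0$, then for every $k$ there is a line of solutions, and those near zero give infinitely many points in the fibre.
\end{proof}

In the main example, the nodes $W$ and $U$ play the roles of $S$ and $R$ in the introduction. There is a line of solutions for all weights, so the model with $\Leak=V$ is not locally identifiable. If the two columns are selected with two separate copies of $U$, the cancellation in \eqref{ex} disappears and the model becomes globally identifiable.

\section{Elimination of compartments}
The models of Proposition \ref{many} have many inputs, outputs and leaks. We now replace them by closed models with $\In=\Out=\{*\}$ for a single node $*$.

\medskip
{\bf Closed models.} Let $G=(V,E)$ be strongly connected, with $n$ nodes and $\In=\Out=\{*\}$. Conjugation by a diagonal matrix does not change $H_A$. Hence the directions $[A,\Delta]=A\Delta-\Delta A$, with $\Delta$ diagonal, are silent. We call them \emph{trivial}. The entry of $[A,\Delta]$ on an edge $u\to v$ is $A_{vu}(\Delta_{uu}-\Delta_{vv})$. So for $A\in\R^G_+$ the trivial directions form a space of dimension $n-1$, and exactly one of them has prescribed entries on a given spanning tree of the underlying undirected graph.

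The next lemma is related to the results on the removal of leaks in \cite{MSE}.

\begin{lemma}\label{closed}
The closed model on $G$ is locally identifiable if and only if, for almost all $A\in\R_+^G$, every silent direction in $\R^G$ is trivial.
\end{lemma}
\begin{proof}
Let $\mmL\subseteq\R^G$ be the space of matrices with zero column sums, and let $L\in\mmL\cap\R_+^G$. We claim that
\begin{equation}\label{split}
\R^G=\mmL\oplus\{[L,\Delta]\mid\Delta\text{ diagonal}\}\oplus\R I.
\end{equation}
Suppose that $\delta L+[L,\Delta]+\mu I=0$ with $\delta L\in\mmL$. Multiplying by $\one^T$ on the left gives $\mu\one^T=(\Delta\one)^TL$. Multiplying this by the positive vector $\sigma$ of Lemma \ref{trees}(i) gives $\mu=0$. By the same lemma $\Delta$ is scalar, and so $\delta L=0$. The dimensions $|E|$, $n-1$ and $1$ add up to $\dim\R^G$, which proves \eqref{split}.

By Lemma \ref{trees}(ii), applied to the matrices of $\mmL$ near $L$, the derivative of $H_L$ in a direction $\delta L\in\mmL$ has at most a simple pole at $s=0$. Its derivative in the direction $I$ is $-dH_L/ds$, which has a double pole there. Hence $\delta L+[L,\Delta]+\mu I$ is silent if and only if $\mu=0$ and $\delta L$ is silent. By Lemma \ref{upper}(i), the closed model is therefore locally identifiable if and only if there is an $L\in\mmL\cap\R^G_+$ at which every silent direction is trivial.

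On $\R^G_+$, this property says that the Jacobian of $A\mapsto H_A$ has the largest possible rank, $|E|+1$. If it holds at some $L$, it thus holds almost everywhere. Conversely, by \eqref{split} the matrices $D^{-1}LD+\mu I$, with $L\in\mmL\cap\R^G_+$ and $D$ positive diagonal, fill a set with non-empty interior. If the property holds almost everywhere, it holds at one of these matrices. It then holds at $L$, because the affine map $A\mapsto D^{-1}AD+\mu I$ of $\R^G$ only replaces $H_A(s)$ by $H_A(s-\mu)$.
\end{proof}

\medskip
{\bf One input and one output.} Let $\mmM$ be a strongly connected model on $G=(V,E)$ with $\In\cup\Out=\Leak=V$, and let $n=|V|$. Form a graph $G^*$ by adding a node $*$ and the following directed paths, whose interior nodes are all new:
\begin{itemize}
\item for each $o\in\Out$, a path from $o$ to $*$ with $n$ interior nodes;
\item for each $i\in\In$, a path from $*$ to $i$ with $n|\Out|$ interior nodes.
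\end{itemize}
Let $\mmM^*$ be the closed model on $G^*$ with input and output $*$. It is strongly connected.

For $A^*\in\R_+^{G^*}$, let $a_v$ be its diagonal entries and $A$ its block on $V$. Write $H_A=(H_{oi})$ and $\chi=\det(sI-A)$. Let $u_i$ be the product of the entries of $A^*$ along the path to $i$, and let $\varphi_i=\prod(s-a_v)$, taken over the interior nodes of that path. Define $w_o$ and $\psi_o$ in the same way for the path from $o$. We keep the concentration of $*$ as the only core variable and eliminate all the others from $(sI-A^*)x=e_*$. This gives
\begin{equation}\label{return}
\frac1{H_{A^*}}=s-a_*-R,\qquad R=\sum_{i\in\In}\sum_{o\in\Out}\frac{u_iw_oH_{oi}}{\varphi_i\psi_o}.
\end{equation}
The determinant of the eliminated system is $\Omega=\chi\prod_i\varphi_i\prod_o\psi_o$. Thus $F=\Omega R$ is a polynomial, $\det(sI-A^*)=(s-a_*)\Omega-F$, and $H_{A^*}=\Omega/\det(sI-A^*)$.

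\begin{proposition}\label{one}
$\mmM^*$ is locally identifiable if and only if $\mmM$ is.
\end{proposition}
\begin{proof}
For almost all $A^*$, the polynomial $\Omega$ has simple roots, and $F$ and $\Omega$ are coprime by (L). Fix such an $A^*$. Let $\mathcal T$ consist of all edges of the added paths, except the first edge of the path from $o$ for each $o\in\In\cap\Out$. Since $\In\cup\Out=V$, this is a spanning tree of the underlying undirected graph of $G^*$. So every direction is in a unique way the sum of a trivial one and one that vanishes on $\mathcal T$.

We show that the silent directions at $A^*$ that vanish on $\mathcal T$ are exactly the directions in $\R^G$ that are silent for $\mmM$ at $A$, extended by zeros. The proposition then follows from Lemmas \ref{closed} and \ref{upper}(i), since $\Leak=V$ means that the directions $A(\delta k)$ of $\mmM$ fill $\R^G$.

One inclusion is clear from \eqref{return}. For the other, let $\delta A^*$ be silent and zero on $\mathcal T$. As $R$ vanishes at infinity, $\delta a_*=0$ and $\delta R=0$. Hence $\Omega\,\delta F=F\,\delta\Omega$, so $\Omega$ divides $\delta\Omega$. Since $\Omega$ is monic, $\delta\Omega$ has smaller degree and must be zero. The roots of $\Omega$ are simple, so $\delta\chi=0$ and $\delta a_v=0$ for every interior node $v$ of a path.

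Put $K_{oi}=\delta(u_iw_o\chi H_{oi})$, a polynomial of degree less than $n$, and put $\psi=\prod_o\psi_o$. Multiplying $\delta R=0$ by $\chi\psi$ gives
$$\sum_{i}\frac{1}{\varphi_i}\Big(\sum_oK_{oi}\frac{\psi}{\psi_o}\Big)=0.$$
The polynomial in parentheses has degree less than $n|\Out|=\deg\varphi_i$, and the $\varphi_i$ are pairwise coprime. By uniqueness of partial fractions, $\sum_oK_{oi}/\psi_o=0$ for each $i$. The same argument, with $\deg K_{oi}<n=\deg\psi_o$, gives $K_{oi}=0$. Thus $\delta(u_iw_oH_{oi})=0$ for all $i,o$.

By the choice of $\mathcal T$, we have $\delta u_i=0$ for all $i$, and $\delta w_o=0$ for $o\notin\In$. For $o\in\In\cap\Out$, the expansion $H_{oo}=s^{-1}+O(s^{-2})$ gives $\delta(u_ow_o)=0$, so $\delta w_o=0$ as well. Hence $\delta A^*$ also vanishes on the path edges outside $\mathcal T$. It is therefore supported on the block $V$, and $\delta H_{oi}=0$ for all $i,o$.
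\end{proof}

\section{Positive rate constants}
So far the fibres have been described by linear equations. We now add one quadratic equation, which produces the second situation in the introduction.

Let $f$ be a polynomial as in (C2). Take $g$ and the elementary system from Lemma \ref{elem}(ii), and let $q_1,q_2,q_3\in J$ index the unknowns that equal $z$, $-z$ and $g(t)z$. Apply Proposition \ref{universal} with two rows $p_1,p_2$ and the sets $S_{p_1}=\{q_2,q_3\}$, $S_{p_2}=\{q_1\}$. Then add one more row $p_0$ and the singleton $\{p_0\}$, without selecting any new pair. The entries of a solution in row $p_0$ are thus arbitrary.

In the graph of this grid, delete the edge $q_1\to p_1$ and add the edges
$$p_2\xrightarrow{c}q_2,\qquad q_1\xrightarrow{\theta_2}q_2,\qquad q_1\xrightarrow{d}q_3,\qquad p_2\to p\quad(p\in P\setminus\{p_2\}).$$
The labels name the rate constants, and $\theta_1$ denotes that of $p_2\to p_1$. The resulting graph $G$ is still strongly connected, as it contains $q_2\to p_1$. Let $\mmM_f$ be the closed model on $G$, with $\In=P\cup N$ and $\Out=Q\cup N$.

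\begin{proposition}\label{positive}
Every fibre of $\mmM_f$ has at most two points, and $\mmM_f$ is globally identifiable if and only if $f\geq0$ on $[0,1]^m$.
\end{proposition}
\begin{proof}
Let $A=A(k)$. By Lemma \ref{fibre}(i), the fibre corresponds to the matrices $X$ with $A^X\in\R^G_+$ and $\one^TA^X=0$. The last condition says that $\one^T(I+X)$ is in the left kernel of $A$. By Lemma \ref{trees}(i) this vector is then a multiple of $\one^T$, and since $\one^TX$ is supported on $Q$, the condition is equivalent to $\one^TX=0$. This determines row $p_0$ of $X$ from the other rows.

By Lemma \ref{fibre}(ii), $X$ must also be a solution of the grid. The solutions with $\one^TX=0$ form a line $X=zX^0$, where $X^0\neq0$ depends continuously on the weights. By Proposition \ref{universal}(iii), the only entries in the rows $p_1,p_2$ that can be non-zero are
$$X_{p_1q_2}=\lambda_1z,\qquad X_{p_2q_1}=-\lambda_2z,\qquad X_{p_1q_3}=-\lambda_3\,g(t)z,$$
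where $\lambda_1,\lambda_2,\lambda_3>0$ and $t$ depend only on the weights.

It remains to examine the last three blocks in \eqref{blocks}. The only non-zero entry of $A_{QP}$ is $c$, in position $(q_2,p_2)$. So $A^X_{PP}$ differs from $A_{PP}$ only in column $p_2$, where all off-diagonal positions are edges. Further, $A^X_{QQ}$ differs from $A_{QQ}$ only on the edge $q_1\to q_2$. The only non-edge in $P\times Q$ is $(p_1,q_1)$. Hence $A^X\in\R^G$ if and only if
\begin{align*}
0=A^X_{p_1q_1}&=\theta_2X_{p_1q_2}+dX_{p_1q_3}-\theta_1X_{p_2q_1}-cX_{p_1q_2}X_{p_2q_1}\\
&=z\,\big(\lambda_1\theta_2+\lambda_2\theta_1-\lambda_3d\,g(t)+c\lambda_1\lambda_2z\big).
\end{align*}
The roots are $z=0$, which gives $k$ itself, and
$$z(k)=\frac{\lambda_3d\,g(t)-\lambda_1\theta_2-\lambda_2\theta_1}{c\lambda_1\lambda_2}.$$
This proves the first statement.

Suppose that $f\geq0$ on $[0,1]^m$, so that $g\leq0$ on $\R^m_+$. For $z=z(k)$, the entry of $A^X$ on the edge $p_2\to p_1$ is
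$$\theta_1+c\lambda_1z(k)=\frac{\lambda_3d\,g(t)-\lambda_1\theta_2}{\lambda_2}<0.$$
So every fibre is a single point.

Suppose instead that $f$ takes a negative value on $[0,1]^m$. By continuity it does so in the open cube, and hence $g(t)>0$ for some $t\in\R_+^m$. Choose weights that give this $t$. Choose the other rate constants positive, with $\lambda_1\theta_2+\lambda_2\theta_1=\lambda_3d\,g(t)$. At this point $k^0$ we have $z(k^0)=0$, so the second root gives $A^X=A\in\R^G_+$. By continuity, the second root gives $A^X\in\R_+^G$ for all $k$ near $k^0$. For almost all of these $k$ we have $z(k)\neq0$, because $z(k)$ is a non-constant affine function of $\theta_1$. Then $A^X\neq A$ by Lemma \ref{fibre}(i). So the fibres have two points on a set of positive measure.
\end{proof}

\section{Deciding identifiability}

\begin{theorem}\label{local}
The following problems reduce to one another in polynomial time:
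\begin{enumerate}[(i)]
\item Edmonds' problem.
\item Deciding whether a linear compartmental model is locally identifiable.
\item Deciding whether a closed, strongly connected model with one input and one output, in the same compartment, is locally identifiable.
\end{enumerate}
\end{theorem}
\begin{proof}
Problem (iii) is a special case of (ii), and (ii) reduces to (i) by Lemma \ref{upper}(ii). Given a symbolic matrix $M(t)$, let $\mmM$ be the model of Proposition \ref{many}. The model $\mmM^*$ is of the kind in (iii) and is constructed in polynomial time. By Proposition \ref{one}, it is locally identifiable if and only if $\det M\neq0$.
\end{proof}

\begin{theorem}\label{global}
Deciding whether a linear compartmental model is globally identifiable is $\forall\R$-complete. It remains $\forall\R$-hard for closed, strongly connected models in which every fibre has at most two points.
\end{theorem}
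\begin{proof}
Membership is Lemma \ref{upper}(iii). The model $\mmM_f$ is constructed from $f$ in polynomial time, so hardness follows from Proposition \ref{positive} and (C2).
\end{proof}

Since $\forall\R$ contains coNP, the two theorems and (C1) give the following corollary.

\begin{corollary}\label{nocriterion}
\begin{enumerate}[(i)]
\item If global identifiability can be decided in polynomial time, then $\mathrm{P}=\mathrm{NP}=\exists\R$. If the set of globally identifiable models is in {\rm NP}, then $\mathrm{NP}=\mathrm{coNP}$.
\item Suppose that the models in Theorem \ref{local}(iii) that are not locally identifiable are characterized by obstructions of polynomial size, verifiable in polynomial time. Then $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$, or the permanent has no arithmetic formulas of polynomial size.
\end{enumerate}
\end{corollary}

\emph{Remark. } The condition in Lemma \ref{closed} says that the transfer functions of the matrices in $\R^G$ form a set of dimension $|E|+1$. Meshkat and Sullivant \cite{MS} show that this is equivalent to the existence of an identifiable scaling reparametrization, and the graphs with this property are studied in \cite{MS,BD}. By Theorem \ref{local}, recognizing these graphs is also equivalent to Edmonds' problem.

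\emph{Remark. } Theorem \ref{global} uses many inputs and outputs, and we do not know whether one of each suffices. The construction of $\mmM^*$ does not preserve global identifiability, because the rate constants of the interior nodes of a path can be permuted. The theorem also depends on the positivity of the rate constants. If arbitrary real or complex values are allowed, the proof of Proposition \ref{many} still shows that global identifiability is at least as hard as Edmonds' problem, but we do not determine its exact complexity.

We end with a concrete family. Let $\Gamma$ be an undirected graph on $\{1,\dots,m\}$, let $r\geq1$, and put
$$f(y)=(r-1)\Big(\sum_iy_i\Big)^2-2r\sum_{\{i,j\}\in E(\Gamma)}y_iy_j.$$
By the theorem of Motzkin and Straus \cite{MoSt}, $f\geq0$ on $[0,1]^m$ if and only if $\Gamma$ has no clique on $r+1$ vertices. So the closed network $\mmM_f$ is always locally identifiable, and it is globally identifiable exactly when there is no such clique. In particular, coNP-hardness follows without (C2).

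\end{document}
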